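# An optimal Berry–Esseen theorem for the outliers of a deformed Wigner matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Wigner matrix with bounded sixth moments be deformed by a matrix of fixed rank and bounded norm. We prove that the joint law of its outliers is within Kolmogorov distance $CN^{-1/2}\tau^{-3/2}$ of the law of the eigenvalues of an explicit small matrix. Here $\tau$ is the distance from the corresponding eigenvalues of the deformation to $[-1,1]$. The outliers may overlap, the eigenvectors are arbitrary, and the bound holds for every $N$ and $\tau$. Both the rate and the number of moments are optimal. The proof builds the matrix one row at a time and does not assume a local semicircle law.

## 1. Introduction

Adding a matrix of fixed rank to an $N\times N$ Wigner matrix leaves the semicircle law intact, but it can pull a few eigenvalues out of the bulk $[-2,2]$. An eigenvalue $d$ of the perturbation with $|d|>1$ produces such an *outlier* near $d+1/d$. The phenomenon was studied by Füredi and Komlós [FK]. For Gaussian ensembles the transition at $|d|=1$ takes place in a window of width $N^{-1/3}$ [BBP, P, BV]. Beyond this window the fluctuations depend on the law of the entries and on the eigenvectors of the perturbation, as Capitaine, Donati-Martin and Féral discovered [CDF].

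The closest earlier result is Theorem 2.11 of Knowles and Yin [KY2], which builds on [KY1]. It identifies the joint limit law of all outliers for arbitrary eigenvectors. It assumes subexponential tails and $|d|-1\ge(\log N)^{K\log\log N}N^{-1/3}$, and it gives no rate. Pizzo, Renfrew and Soshnikov [PRS, RS] obtained limit laws under low moment assumptions, for fixed eigenvalues and localized or delocalized eigenvectors. Inhomogeneous variances are treated in [BCH, GHLZ]. The sharp rates known to us concern spiked covariance matrices: [YJ] and [WHB] give Edgeworth corrections for a single eigenvalue produced by a fixed simple spike, for Gaussian entries and for entries with an absolutely continuous component, respectively.

We prove the following.

(a) The joint law of the outliers is approximated with error $O(N^{-1/2}(|d|-1)^{-3/2})$. There is no logarithmic loss in the error or in the range of $d$. Six moments suffice, and no smoothness of the entries is needed.

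(b) The error has exactly this order for GOE and GUE, throughout the range in which it is small.

(c) The bound fails if six is replaced by any smaller exponent.

As in [KY2], the rank is fixed and the norm is bounded. We make no claim inside the critical window.

### 1.1. Outline of the proof

Let $H_n$ be the upper left $n\times n$ minor of $H$. We evaluate its resolvent at the moving point $w+n/(Nw)$. Along this curve every bilinear form of the resolvent is, after centring, almost a martingale in $n$. In Section 4, stopping times yield the resolvent estimates we need. Section 5 expresses the outliers through the resolvent at time $N$. Section 6 compares the martingale increments with independent ones, and Section 7 replaces them one by one.

Characteristics are a familiar tool for matrix-valued diffusions [HL, SW]. Keeping the spectrum behind a moving point is related to the barrier method of [BSS, SV]. The replacement argument follows Bolthausen [B], and a similar recursion appears in [G]. Berry–Esseen bounds for martingales generally lose a logarithm [B]. We avoid this by showing that the conditional laws of the late increments are nearly deterministic. Nonlinear errors are absorbed into the statistic itself, in the spirit of [CS].

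## 2. Formulation of results

### 2.1. The setup

Let $H=(h_{ab})$ be real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with independent centred entries on and above the diagonal. Put $x_{ab}=\sqrt N h_{ab}$. We assume
$$
\mathbb E x_{aa}^2=2/\beta,\qquad \mathbb E|x_{ab}|^2=1\quad(a\ne b),\qquad \max_{a,b}\mathbb E|x_{ab}|^6\le C_6,
$$
and also $\mathbb Ex_{ab}^2=0$ for $a\ne b$ if $\beta=2$.

Let $V=[\mathbf v_1,\dots,\mathbf v_r]$ be a deterministic $N\times r$ matrix with $V^*V=1$, real if $\beta=1$. Let $D=\operatorname{diag}(d_1,\dots,d_r)$, with $d_1\le\dots\le d_r$ and $0<|d_i|\le\Sigma$. Denote by $\mu_1\le\dots\le\mu_N$ the eigenvalues of $H+VDV^*$. As in [KY2], put $\theta(d)=d+1/d$, and put $\alpha(i)=i$ if $d_i<0$ and $\alpha(i)=N-r+i$ if $d_i>0$. Constants $c,C$ depend only on $r,\Sigma,C_6$.

### 2.2. Heuristics of outliers

If $|d_i|=1+\tau$, then $\mu_{\alpha(i)}$ fluctuates on the scale $(\tau/N)^{1/2}$ and lies at distance of order $\tau^2$ from the bulk. The ratio
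$$
\varepsilon=N^{-1/2}\tau^{-3/2}
$$
is the natural expansion parameter. It is of order one precisely in the critical window. For Gaussian matrices it is also the order of the skewness of the outlier.

### 2.3. The joint distribution

**Definition 2.1.** Among the indices with $|d_i|>1$, link $i$ and $i+1$ if $d_id_{i+1}>0$ and the numbers $|d_i|-1$, $|d_{i+1}|-1$ differ by a factor of at most $2$. The connected components $\pi$ are called *blocks*. For $i,j$ in one block put $d_{ij}=(d_i+d_j)/2$.

For $a\ne b$ define
$$
\mu^{(3)}_{ab}=\mathbb E|x_{ab}|^2x_{ab},\qquad \nu_{ab}=\mathbb E|x_{ab}|^4-4+\beta-\beta|\mu^{(3)}_{ab}|^2 .
$$
Write $B^a_{ij}=\overline{V}_{ai}V_{aj}$ and $\mathcal P_{ij,kl}(P)=P_{il}P_{kj}+\mathbf 1(\beta=1)P_{ik}P_{jl}$. Let $\Upsilon$ be the block diagonal matrix with entries
$$
\Upsilon_{ij}=\frac{\sqrt N\,(V^*HV)_{ij}}{d_{ij}^2}
+\frac{\beta}{d_{ij}^3}\sum_{a\ne b}\operatorname{Re}\big(\overline{\mu^{(3)}_{ab}}\,h_{ab}\big)B^a_{ij}
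+\frac1{Nd_{ij}^4}\sum_{a\ne b}\overline V_{ai}\mu^{(3)}_{ab}V_{bj}.
$$
Let $\Psi$ be a centred Gaussian block diagonal Hermitian matrix, real if $\beta=1$ and independent of $H$, with
$$
\mathbb E\Psi_{ij}\Psi_{kl}=\frac{\mathcal P_{ij,kl}(1)}{d_{ij}^4(d_{ij}^2-1)}+\frac1{Nd_{ij}^3d_{kl}^3}\sum_{a\ne b}\nu_{ab}B^a_{ij}B^a_{kl}.
$$
Lemma 6.1 shows that this is a covariance. For each block let $(\xi_i)_{i\in\pi}$ be the eigenvalues, in increasing order, of
$$
\Big(\theta(d_i)\delta_{ij}+N^{-1/2}(d_{ij}^2-1)(\Upsilon_{ij}+\Psi_{ij})\Big)_{i,j\in\pi}.
$$

A Borel set $\mathcal A$ is a *lower set* if $y\in\mathcal A$ and $y'\le y$ imply $y'\in\mathcal A$. Vectors are ordered coordinatewise, and Hermitian matrices as quadratic forms.

**Theorem 2.2.** *Let $\mathcal I$ be a nonempty set of indices with $|d_i|>1$. For every $N$ and every lower set $\mathcal A\subset\mathbb R^{\mathcal I}$,*
$$
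\Big|\mathbb P\big((\mu_{\alpha(i)})_{i\in\mathcal I}\in\mathcal A\big)-\mathbb P\big((\xi_i)_{i\in\mathcal I}\in\mathcal A\big)\Big|
\le C\max_{i\in\mathcal I}\frac{1}{N^{1/2}(|d_i|-1)^{3/2}} .
$$

Taking orthants for $\mathcal A$ gives the Kolmogorov distance. The bound tends to zero as soon as $N^{1/3}\min_{i\in\mathcal I}(|d_i|-1)\to\infty$, which includes the range of [KY2]. The reference matrix is modelled on the one in [KY2], but it needs neither a cutoff on the entries of $V$ nor an overlap threshold tending to infinity.

### 2.4. Optimality

**Theorem 2.3.** *Let $r=1$ and $D=d>1$.*

(i) *Let $H$ be GOE or GUE, and put $\varepsilon=N^{-1/2}(d-1)^{-3/2}$. If $\varepsilon$ is below a suitable constant, the Kolmogorov distance from the law of $\mu_N$ to every Gaussian law is at least $c\varepsilon$.*

(ii) *For every $q<6$ there is a sequence of real Wigner matrices with uniformly bounded $\mathbb E|x_{ab}|^q$ such that, for $d=2$ and $V=\mathbf e_N$,*
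$$
N^{1/2}\sup_x|\mathbb P(\mu_N\le x)-\mathbb P(\xi_1\le x)|\to\infty .
$$

In case (i), $\xi_1$ is Gaussian, so Theorem 2.2 is sharp even after a change of centring and scaling.

## 3. Tools

We write $|\cdot|$ for Euclidean norms, $|\cdot|_4$ for the $\ell^4$ norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$ for the $L^q$ norm. Conditioning on everything before step $n$ is indicated by $\mathbb E_n$, $\mathbb P_n$ and $\|\cdot\|_{q,n}$.

Let $x$ be a vector of independent off-diagonal entries with bounded moments of order $2q$, where $q\ge2$. By Rosenthal's inequality and [BS, Lemma B.26],
$$
\|x^*\mathbf u\|_{2q}\le C|\mathbf u|,\qquad \|x^*Ax-\operatorname{Tr}A\|_q\le C\|A\|_{\rm HS}.\tag{3.1}
$$
For martingale differences $m_j$, Burkholder's inequalities [Bu] give
$$
\Big\|\max_{k\le n}\Big|\sum_{j\le k}m_j\Big|\Big\|_q^2\le C\sum_{j\le n}\|m_j\|_q^2,\qquad
\mathbb E\Big|\sum m_j\Big|^4\le C\,\mathbb E\Big(\sum\mathbb E_j|m_j|^2\Big)^2+C\sum\mathbb E|m_j|^4.\tag{3.2}
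$$
Let $F=\sum_aL_a(x_a)+x^*Ax-\operatorname{Tr}A$ with real-linear $L_a$, and let $F'$ be of the same form. Expanding the product gives
$$
\mathbb EFF'=\mathbb E^{G}FF'+\sum_a(\mathbb E|x_a|^4-4+\beta)A_{aa}A'_{aa}
+\sum_a\mathbb E|x_a|^2\big(A_{aa}L_a'(x_a)+A'_{aa}L_a(x_a)\big),\tag{3.3}
$$
where $\mathbb E^G$ is computed with Gaussian entries.

We also use Cauchy's formula together with Minkowski's inequality. Suppose that a random analytic function has $L^q$ norm at most $a$ at every point of the $c\tau$-neighbourhood of a convex set of diameter $O(\tau)$. Then the supremum of its $j$th derivative over that set has $L^q$ norm $O(a\tau^{-j})$. The same holds for the maximum over a finite family of such functions.

Let $I_n$ be the projection onto the first $n$ coordinates, and put $t_n=n/N$. We pad $n\times n$ matrices with zeros. Define
$$
z_n(w)=w+\frac{t_n}{w},\qquad R_n(w)=(z_n(w)-H_n)^{-1},\qquad \widehat R_n=R_n-\frac{I_n}{w},\qquad \delta_n=\frac1N\operatorname{Tr}\widehat R_n .
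$$
Then
$$
z_n(w)-z_n(w')=(w-w')\,\frac{ww'-t_n}{ww'}.\tag{3.4}
$$
At step $n$ we write $h=(h_{an})_{a<n}$, $x=\sqrt Nh$, and
$$
R=(z_n(w)-H_{n-1})^{-1},\qquad p=z_n(w)-h_{nn}-h^*Rh,\qquad Z=h_{nn}+h^*Rh-N^{-1}\operatorname{Tr}R .
$$
Schur's formula and the resolvent identity read
$$
R_n=R+p^{-1}(Rh+\mathbf e_n)(h^*R+\mathbf e_n^*),\qquad R-R_{n-1}=-\frac{R_{n-1}R}{Nw}.\tag{3.5}
$$
For vectors $\mathbf u,\mathbf v$, put $X=\mathbf u^*Rh$ and $X'=h^*R\mathbf v$. It follows that
$$
\begin{aligned}
\mathbf u^*(\widehat R_n-\widehat R_{n-1})\mathbf v={}&\frac{\bar u_nX'+Xv_n+XX'-\mathbb E_nXX'}{w}\\
&+\Big(\frac1p-\frac1w\Big)(\bar u_n+X)(v_n+X')+\frac{\mathbf u^*(R-R_{n-1})R\mathbf v}{Nw}.
\end{aligned}\tag{3.6}
$$

## 4. The resolvents of the minors

Fix a block $\pi$. We assume that its $d_i$ are positive; otherwise replace $(H,D)$ by $(-H,-D)$. Put
$$
d=\min_{i\in\pi}d_i,\qquad\tau=d-1,\qquad \varepsilon=N^{-1/2}\tau^{-3/2},\qquad\tau_n=\tau+1-t_n,\qquad s_n=(N\tau_n)^{-1/2}.
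$$
We assume that $\varepsilon$ is below a small constant, since Theorem 2.2 is trivial otherwise.

Let $\rho=N^{-1/3}=\varepsilon^{2/3}\tau$, let $w_j=1+\tau/2+j\rho$, and let $\mathcal T=\{w_0,w_1,w_2\}$. For $1\le j\le4$, let $\mathcal W_j\subset\mathbb C$ be the closed $jc_0\tau$-neighbourhood of the interval spanned by $(d_i)_{i\in\pi}$. Here $c_0\le1/40$ is a small constant. For $w,w'$ in these sets we have $|ww'-t_n|\asymp\tau_n$.

We define decreasing events $\Omega_n$, starting with the sure event $\Omega_0$. Let $\Xi_n$ be the part of $\Omega_{n-1}$ on which, at step $n$,
$$
|Z|\le1/4\ \text{ on }\mathcal W_3\cup\mathcal T,\qquad \max_i|h^*R\mathbf v_i|\le1\ \text{ on }\mathcal W_3 .
$$
Put $\chi_n(w)=(w^2-t_n)\delta_n(w)$. Let $\Omega_n$ be the part of $\Xi_n$ on which
$$
|\chi_n|\le\rho^2\ \text{ on }\mathcal W_2\cup\mathcal T,\qquad \max_i\tau_n|R_n(d)\mathbf v_i|^2\le C_0.\tag{4.1}
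$$
The constant $C_0$ is chosen below.

**Lemma 4.1.** *On $\Xi_n$ we have $H_n<z_n(w_0)$. On $\Omega_n$, for $w\in\mathcal W_4\cup[w_0,w_2]$,*
$$
N^{-1}\operatorname{Tr}|R_n|^2\le C\tau_n^{-1},\qquad N^{-1}\operatorname{Tr}|R_n|^3\le C\tau_n^{-3},\qquad\|R_n\|\le CL/\tau_n,\tag{4.2}
$$
*where $L=1/\tau$ on $\mathcal W_4$ and $L=1/\rho$ on $[w_0,w_2]$. The same bounds hold for the matrix $R$ of the next step. Moreover, $|\delta_n|\le1/8$ on $\mathcal W_3$, and*
$$
|\delta_n|\le C\rho^2/\tau_n\le Cs_n,\qquad|\delta_n'|\le C\rho/\tau_n\qquad\text{on }\mathcal W_2\cup\mathcal T.\tag{4.3}
$$

*Proof.* We argue by induction on $n$. By (3.5) and (4.2), on $\Xi_n$ we have
$$
p=w-\delta_{n-1}-Z+O(s_n^2),\qquad |p|\ge1/2\qquad\text{on }\mathcal W_3\cup\mathcal T.\tag{4.4}
$$
In particular $p(w_0)>0$, so $H_n<z_n(w_0)$ by Schur's criterion.

Now work on $\Omega_n$. Take divided differences of $N^{-1}\operatorname{Tr}R_n=t_n/w+\delta_n$ in the variable $z$, at the points $z_n(w_j)$. Their spacing is of order $\rho\tau_n$. The first and second divided differences of $t_n/w$ are
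$$
-\frac{t_n}{w_0w_1-t_n}\qquad\text{and}\qquad\frac{t_nw_0w_1w_2}{\prod_{i<j}(w_iw_j-t_n)} .
$$
Hence (4.1) gives
$$
N^{-1}\operatorname{Tr}R_n(w_0)R_n(w_1)\le C\tau_n^{-1},\qquad \operatorname{Tr}R_n(w_0)R_n(w_1)R_n(w_2)\le CN\tau_n^{-3}=C(\rho\tau_n)^{-3}.
$$
If $g$ is the distance from $z_n(w_0)$ to the spectrum of $H_n$, then $g(g+C\rho\tau_n)^2\ge c(\rho\tau_n)^3$. Thus $g\ge c\rho\tau_n$. The three resolvents are therefore comparable, and (4.2) follows on $[w_0,w_2]$.

For $w\in\mathcal W_4$, the argument of $z_n(w)-z_n(w_0)$ is at most $\pi/4$ in modulus, by (3.4). Its real part is thus at least $c\tau\tau_n$. This proves (4.2) on $\mathcal W_4$. It also shows that the matrices $|R_n(w)|$, $w\in\mathcal W_4$, are comparable to one another. Passing from $z_n$ to $z_{n+1}$ moves the spectral parameter to the right by $O(1/N)$, which preserves all these statements.

Since $|z_n'|\le C\tau_n$, (4.2) implies $|\delta_n'|\le C$ and $|\delta_n''|\le C/\tau_n$. A difference quotient with step $\rho$ and (4.1) now give (4.3). Finally, the bound $|\delta_n'|\le C$ gives $|\delta_n|\le1/8$ on $\mathcal W_3$ if $c_0$ is small. ∎

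**Proposition 4.2.** *We have $\mathbb P(\Omega_N^c)\le C\varepsilon$. If the twelfth moments are bounded, then $\mathbb P(\Omega_N^c)\le C\varepsilon^2$. For $w\in\mathcal W_2$ and deterministic unit vectors $\mathbf u,\mathbf v$,*
$$
\|\mathbf 1_{\Omega_n}\delta_n\|_3\le\frac C{N\tau\tau_n},\qquad
\|\mathbf 1_{\Omega_n}\mathbf u^*\widehat R_n\mathbf v\|_3\le Cs_n,\qquad
\big\|\mathbf 1_{\Omega_n}|R_n\mathbf u|^2\big\|_3\le\frac C{\tau_n},\tag{4.5}
$$
$$
\mathbb E\,\mathbf 1_{\Omega_n}|\widehat R_n\mathbf v_i|_4^4\le CNs_n^4.\tag{4.6}
$$

*Proof.* Let $q=3$, or $q=6$ in the case of twelve moments. We bound the probability that each condition is the first to fail.

*Step 1: the new row.* On $\Omega_{n-1}$, (3.1) gives $\|Z\|_{q,n}\le Cs_n$ on $\mathcal W_4\cup\mathcal T$ and $\|h^*R\mathbf v_i\|_{q,n}\le Cs_n$ on $\mathcal W_4$. By Cauchy's formula,
$$
\mathbb P_n(\Xi_n^c)\le Cs_n^q\quad\text{on }\Omega_{n-1}.\tag{4.7}
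$$
Moreover, $\sum_ns_n^q\le C\varepsilon^{q-2}$.

*Step 2: the trace.* Write $\delta=\delta_{n-1}$, $S=N^{-1}\operatorname{Tr}R_{n-1}^2$ and $Y=h^*R^2h-N^{-1}\operatorname{Tr}R^2$. By (3.1) and (4.2),
$$
\|Y\|_{q,n}\le CN^{-1/2}L^{1/2}\tau_n^{-2}.
$$
On $\Xi_n$, for $w\in\mathcal W_3\cup\mathcal T$, (3.5) gives
$$
N(\delta_n-\delta_{n-1})=\frac{1+S+Y}{p}-\frac{1+S}{w}+O(N^{-1}\tau_n^{-3}).
$$
Differentiating the definition of $\delta$ shows that $(w^2-t_{n-1})(1+S)=w^2(1-\delta')$. Inserting (4.4), we obtain
$$
\chi_n-\chi_{n-1}=\frac{\delta(\delta-w\delta')}{N(w-\delta)}+\gamma_n,\tag{4.8}
$$
where $\gamma_n$ is analytic on $\mathcal W_3$ and
$$
\gamma_n=\frac{w^2-t_n}{N}\Big(\frac{Y}{w-\delta}+\frac{(1+S)Z}{(w-\delta)^2}+O\big(|Y|(|Z|+s_n^2)+\tau_n^{-1}|Z|^2+N^{-1}\tau_n^{-3}\big)\Big).
$$
Set $\gamma_n=0$ off $\Xi_n$. The variables $Y,Z$ are conditionally centred, and $|Z|\le1/4$ on $\Xi_n$. Cauchy–Schwarz and (4.7) therefore give
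$$
\|\gamma_n\|_{q,n}\le CN^{-3/2}L^{1/2}\tau_n^{-1},\qquad|\mathbb E_n\gamma_n|\le CN^{-2}L^{1/2}\tau_n^{-3/2}.
$$
By (3.2), $\gamma_n^*=\max_{k\le n}|\sum_{j\le k}\gamma_j|$ satisfies
$$
\|\gamma_n^*\|_q\le CN^{-1}(L/\tau_n)^{1/2}.
$$
The same bound holds for its supremum over $\mathcal W_2$.

On $\mathcal W_2\cup\mathcal T$, the first term on the right of (4.8) is at most $CN^{-1}\rho\tau_n^{-2}|\chi_{n-1}|$, by (4.3). These coefficients sum to $O(\rho/\tau)\le1/2$. Hence $|\chi_n|\le2\gamma_n^*$ on $\Xi_n$, which proves the first bound in (4.5). By Markov's inequality, the first condition in (4.1) is the first to fail with probability at most
$$
C\big(N^{-1}(\rho\tau)^{-1/2}\rho^{-2}\big)^q=C\varepsilon^{q/3}.
$$

*Step 3: bilinear forms.* Define
$$
F_n(w)=\sum_{k\le n}\mathbf 1_{\Xi_k}\mathbf u^*(\widehat R_k-\widehat R_{k-1})\mathbf v,\qquad
\omega_k(\mathbf u)=\mathbf 1_{\Omega_k}\big(1+\tau_k|R_k(d)\mathbf u|^2\big).
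$$
On $\Xi_n$ and $\mathcal W_2$ we have $|1/p-1/w|\le C\min(1,|Z|+s_n)$. Put $\omega=(\omega_{n-1}(\mathbf u)\omega_{n-1}(\mathbf v))^{1/2}$. Then (3.1), (3.6), (4.7) and Hölder's inequality give
$$
\begin{aligned}
\|F_n-F_{n-1}\|_{3,n}&\le C\omega s_n(|u_n|+|v_n|+s_n),\\
|\mathbb E_n(F_n-F_{n-1})|&\le C\omega s_n(|u_n|+|v_n|+s_n)^2.
\end{aligned}\tag{4.9}
$$
Let $\bar\omega(\mathbf u)=\max_k\|\omega_k(\mathbf u)\|_3$, which is finite by (4.2). Summing with (3.2) yields
$$
\Big\|\max_{k\le n}|F_k(w)|\Big\|_3\le Cs_n\big(\bar\omega(\mathbf u)\bar\omega(\mathbf v)\big)^{1/2}.
$$

Take $\mathbf v=\mathbf u$. Since $R_n'=-z_n'R_n^2$, on $\Xi_n$ we have
$$
\tau_n|R_n(d)\mathbf u|^2\le C_1(1+|F_n'(d)|),
$$
with $C_1$ independent of $C_0$. Cauchy's formula gives $\|\max_k|F_k'(d)|\|_3\le C\varepsilon\,\bar\omega(\mathbf u)$. For small $\varepsilon$ we conclude that $\bar\omega(\mathbf u)\le C$, and the rest of (4.5) follows. With $C_0=2C_1$, the second condition in (4.1) is the first to fail with probability $O(\varepsilon^3)$. This proves the bounds on $\mathbb P(\Omega_N^c)$.

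*Step 4: fourth moments.* Take $\mathbf u=\mathbf e_a$ and $\mathbf v=\mathbf v_i$. The increments of $F$ vanish for $k<a$. For $k=a$ the increment is $(1/p-1/w)V_{ai}+X'/p$ on $\Xi_a$. Its fourth moment is $O(|V_{ai}|^4s_a^2+s_a^4)$.

For $k>a$, the bound $|X'|\le1$ on $\Xi_k$ gives $|XX'|^4\le|X|^4|X'|^2$. Hence
$$
\mathbb E_k|F_k-F_{k-1}|^4\le C\omega_{k-1}(\mathbf e_a)^2\big(s_k^4|V_{ki}|^4+s_k^6\big).
$$
The second inequality in (3.2), together with (4.9), gives $\mathbb E|F_n|^4\le C(s_n^4+|V_{ai}|^4s_n^2)$. Summing over $a$ proves (4.6). ∎

## 5. Reduction to the law of the resolvent

We keep the notation of Section 4. Put
$$
\mathcal X_n(w)=(N\tau)^{1/2}\,V^*\widehat R_n(w)V,
$$
and let $|\mathcal X_n|$ be its norm in the Hilbert space $L^2(\partial\mathcal W_2,|dw|/\tau)$. By (4.5),
$$
\|\mathbf 1_{\Omega_n}|\mathcal X_n|\|_3\le C(\tau/\tau_n)^{1/2}.\tag{5.1}
$$
For $i,j\in\pi$ put $\mathcal M^\pi_{ij}=(d_{ij}^2-1)\,\mathbf v_i^*\widehat R_N(d_{ij})\mathbf v_j$. Let $D_\pi$ be the restriction of $D$ to $\pi$, and let $(\lambda_i)_{i\in\pi}$ denote increasingly ordered eigenvalues.

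**Proposition 5.1.** *On $\Omega_N\cap\{\varepsilon|\mathcal X_N|\le c\}$, for all $i\in\pi$,*
$$
\big|\mu_{\alpha(i)}-\lambda_i(\theta(D_\pi)+\mathcal M^\pi)\big|\le C\,\frac{1+|\mathcal X_N|^2}{N\tau}.
$$

*Proof.* Write $\omega=1+|\mathcal X_N|$, $s=(N\tau)^{-1/2}=\varepsilon\tau$ and $\widehat M=V^*\widehat R_NV$. On $\mathcal W_1$ we have $\|\widehat M\|+\tau\|\widehat M'\|\le C\omega s$.

Fix a real $w\in\mathcal W_1$, so that $\theta(w)>H$. Let $n_-$ count negative eigenvalues. The two Schur complements of
$$
\begin{pmatrix}\theta(w)-H&V\\V^*&D^{-1}\end{pmatrix}
$$
show that $H+VDV^*$ has exactly $n_-(\mathcal K)-n_-(D)$ eigenvalues above $\theta(w)$, where $\mathcal K=D^{-1}-w^{-1}-\widehat M(w)$. For $j\notin\pi$ we have $|d_j^{-1}-w^{-1}|\ge c\tau$. Eliminating these indices, we find that this number equals
$$
r-\max\pi+n_-\big(\mathcal K_\pi+O(\omega^2s^2/\tau)\big).
$$

Conjugate by the diagonal matrix with entries $(wd_i-1)^{1/2}\asymp\tau^{1/2}$. By (3.4), the last matrix becomes
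$$
\mathsf L-\mathcal M^\pi-E+O(\omega^2s^2),\qquad \mathsf L=\theta(w)-\theta(D_\pi),
$$
where $E$ is Hermitian and
$$
|E_{ij}|\le C\omega s(|w-d_i|+|w-d_j|)\le C\omega\varepsilon(|\mathsf L_{ii}|+|\mathsf L_{jj}|).
$$
Define $A_{ij}=E_{ij}/\mathsf L_{jj}$ if $|\mathsf L_{jj}|>|\mathsf L_{ii}|$, half of this if the two moduli are equal and nonzero, and $A_{ij}=0$ otherwise. Then $E=A\mathsf L+\mathsf LA^*$ and $\|A\|\le C\omega\varepsilon$. Since $\|\mathsf L\|\le C\tau^2$ and $\|\mathcal M^\pi\|\le C\omega s\tau$,
$$
(1+A)(\mathsf L-\mathcal M^\pi-E)(1+A)^*=\mathsf L-\mathcal M^\pi+O(\omega^2s^2).
$$
Congruences preserve $n_-$. Hence $\mu_{\alpha(i)}>\theta(w)$ if $\lambda_i(\theta(D_\pi)+\mathcal M^\pi)>\theta(w)+C\omega^2s^2$, and $\mu_{\alpha(i)}\le\theta(w)$ if $\lambda_i(\theta(D_\pi)+\mathcal M^\pi)\le\theta(w)-C\omega^2s^2$.

Finally, $\lambda_i(\theta(D_\pi)+\mathcal M^\pi)$ is within $C\omega\varepsilon\tau^2$ of $\theta(d_i)$. It therefore lies well inside $\theta(\mathcal W_1\cap\mathbb R)$, and the claim follows by varying $w$. ∎

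## 6. The increments

We may enlarge $\mathcal I$ to a union of blocks, since this changes the bound in Theorem 2.2 by a constant factor. A label $\pi$ identifies the block to which an object of Sections 4 and 5 belongs. From now on $\Omega_n=\bigcap_\pi\Omega_n^\pi$. Put
$$
\tau_*=\min_\pi\tau_\pi,\qquad\varepsilon_*=\max_\pi\varepsilon_\pi,\qquad e_n=N^{-1/2}\tau_*^{-1}(\tau_*+1-t_n)^{-1/2}\le\varepsilon_* .
$$

Permute the coordinates so that the norms $|V_n|$ of the rows of $V$ are nonincreasing. Then $n|V_n|^2\le r$. Put $P_n=V^*I_nV$. Call $n$ *early* if $n\le(1-\frac1{2r})N$, and *late* otherwise. For late $n$ we have $|V_n|\le CN^{-1/2}$ and $P_{n-1}\ge1/3$.

Let $\mathbb V$ be the Euclidean space of block diagonal Hermitian matrices indexed by $\mathcal I$, real if $\beta=1$. In the formulas below, $(i,j)$ lies in a block $\pi$, $w=d_{ij}$, and $\tau,\tau_n,s_n$ belong to $\pi$. Primed quantities belong to a second entry $(k,l)$ in a block $\pi'$. Let $\mathsf S:\mathbb V\to\mathbb V$ multiply the entry $(i,j)$ by $\tau^{-1/2}(w^2-1)\asymp\tau^{1/2}$. The increments will have size
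$$
b_{\pi,n}=\tau^{1/2}\,\bar b,\qquad\bar b=\tau_n^{-1/2}(|V_n|+s_n).
$$

### 6.1. Independent increments

Put $A^0_a=N^{-1/2}w^{-3}(B^a_{ij}+B^n_{ij})$ for $a<n$; the vector $A^0$ has norm $O(N^{-1/2})$. Define elements of $\mathbb V$ by
$$
\ell^0_{n,ij}=\frac{\sqrt N}{w^2}\mathbf v_i^*(H_n-H_{n-1})\mathbf v_j,\qquad
\ell_{n,ij}=\ell^0_{n,ij}+\beta\sum_{a<n}A_a^0\operatorname{Re}\big(\overline{\mu^{(3)}_{an}}x_{an}\big),
$$
$$
\mathfrak m_{n,ij}=\frac1{Nw^4}\sum_{a<n}\big(\overline V_{ai}\mu^{(3)}_{an}V_{nj}+\overline V_{ni}\mu^{(3)}_{na}V_{aj}\big).
$$
Let $g_n\in\mathbb V$ be independent centred Gaussians, independent of $H$, with
$$
\begin{aligned}
\mathbb Eg_{n,ij}g_{n,kl}={}&\sum_{m\ge2}\frac{t_n^{m-1}\mathcal P_{ij,kl}(P_n)-t_{n-1}^{m-1}\mathcal P_{ij,kl}(P_{n-1})}{(ww')^{m+1}}\\
&+\frac1{N(ww')^3}\sum_{a<n}\nu_{an}\big(B^a_{ij}B^a_{kl}+B^n_{ij}B^n_{kl}\big).
\end{aligned}\tag{6.1}
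$$
Let $(\eta_n)$ be a copy of the sequence $(\mathsf S(\ell_n+g_n))$ that is independent of $H$.

**Lemma 6.1.** *Formula (6.1) defines a covariance, and $\sum_n(\ell_n+\mathfrak m_n+g_n)$ has the law of $\Upsilon+\Psi$. We have $\|\eta_n^\pi\|_3\le Cb_{\pi,n}$. For early $n$, $\|g_n\|_3\le CN^{-1/2}$. For late $n$, the covariance of $\mathsf Sg_n$ is at least $c\bigoplus_\pi b_{\pi,n}^2$.*

*Proof.* Let $G$ be $\sqrt N$ times a GOE or GUE matrix. Then $\mathcal P(P_n)$ is the covariance of $V^*I_nGI_nV$. So, as a quadratic form, it increases with $n$. Retaining only diagonal entries of $G$ gives
$$
\mathcal P(P_{n-1})\ge\frac2\beta\sum_{a<n}B^a\otimes B^a,\qquad\mathcal P(P_n)-\mathcal P(P_{n-1})\ge\frac2\beta B^n\otimes B^n.
$$
The variable $\beta\operatorname{Re}(\overline{\mu^{(3)}_{an}}x_{an})$ is the orthogonal projection of $|x_{an}|^2-1$ onto the real-linear functions of $x_{an}$. Its variance is $\beta|\mu_{an}^{(3)}|^2$. Hence $\nu_{an}\ge\beta-3=-2/\beta$. The term $m=2$ and the second line of (6.1) therefore have a nonnegative sum. The terms $m\ge3$ are nonnegative too.

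The identity in law follows by telescoping. The upper bounds follow from (3.1), (6.1) and $n|V_n|^2\le r$.

For late $n$ we have $\mathcal P(P_{n-1})\ge\mathcal P(1)/9$, and $\mathcal P_{ij,kl}(1)$ vanishes unless $w=w'$. The terms $m\ge3$ now give the lower bound, because
$$
\sum_{m\ge3}(t_n^{m-1}-t_{n-1}^{m-1})w^{-2m-2}\ge cN^{-1}\tau_n^{-2}.\qquad∎
$$

### 6.2. The increments of the resolvent

To absorb the error in Proposition 5.1, we use the function
$$
\phi_\pi(\mathcal X)=\varepsilon_\pi^{-1}\Big(\sqrt{1+\varepsilon_\pi^2|\mathcal X|^2}-1\Big).
$$
It satisfies $|\nabla\phi_\pi|\le\min(1,\varepsilon_\pi|\mathcal X|)$ and $\|\nabla^2\phi_\pi\|\le\varepsilon_\pi$. Fix a real constant $\varkappa$, of either sign. On $\Omega_{n-1}$ define $\Delta_n\in\mathbb V$ by
$$
\Delta_n=\mathsf S(\mathsf D_n-\mathfrak m_n)+\varkappa\bigoplus_\pi\mathbf 1_{\Xi_n^\pi}\big(\phi_\pi(\mathcal X^\pi_n)-\phi_\pi(\mathcal X^\pi_{n-1})\big)1_\pi,
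$$
where $1_\pi$ is the identity on the block and
$$
\mathsf D_{n,ij}=\sqrt N\,\mathbf 1_{\Xi_n^\pi}\mathbf v_i^*\big(\widehat R_n(w)-\widehat R_{n-1}(w)\big)\mathbf v_j.
$$
Off $\Omega_{n-1}$ set $\Delta_n=\eta_n$. Put $W_n=\sum_{m\le n}\Delta_m$.

The leading part of $\mathsf D_n$ is
$$
\zeta_{n,ij}=\frac{\overline V_{ni}\,x^*R\mathbf v_j+\mathbf v_i^*Rx\,V_{nj}}{w}+\frac{B^n_{ij}x_{nn}}{w^2}+x^*Ax-\operatorname{Tr}A,\qquad
A=\frac1{\sqrt N}\Big(\frac{R\mathbf v_j\mathbf v_i^*R}{w}+\frac{B^n_{ij}R}{w^2}\Big).
$$

**Lemma 6.2.** *There are random variables $\Lambda_n\geq 0$, determined by $H_{n-1}$, with $\|\Lambda_n\|_2\le Ce_n$, such that the following hold on $\Omega_{n-1}$.*

(i) $\|\Delta_n^\pi\|_{3,n}+\|(\mathsf S\zeta_n)^\pi\|_{3,n}\le Cb_{\pi,n}$ *and* $\|(\Delta_n-\mathsf S\zeta_n)^\pi\|_{3/2,n}\le\Lambda_nb_{\pi,n}$.

(ii) $\mathbb E\,\mathbf 1_{\Omega_{n-1}}|\mathbb E_n\Delta_n^\pi|\le C\varepsilon_*b_{\pi,n}^2$.

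(iii) $|\mathbb E_n\Delta_n^\pi\otimes\Delta_n^{\pi'}-\mathbb E\eta_n^\pi\otimes\eta_n^{\pi'}|\le\Lambda_nb_{\pi,n}b_{\pi',n}$.

(iv) *For early $n$,* $\mathbb E\,\mathbf 1_{\Omega_{n-1}}\|\zeta_n-\ell_n\|_{3,n}\le CN^{-1/2}$.

*Proof.* All unconditional expectations in this proof are restricted to $\Omega_{n-1}$. Write $\widehat R=R-I_{n-1}/w$ and $\delta=\delta_{n-1}(w)$. We have $R=R_{n-1}(\tilde w)$ for some real $\tilde w=w+O(s_n^2)$. Hence (4.5) and (4.6) apply to $R$ and $\widehat R$.

(i) The first bound follows from (4.9) and (3.1). On $\Xi_n^\pi$,
$$
\frac1p-\frac1w=\frac Z{w^2}+O(|\delta|+s_n^2+Z^2).\tag{6.2}
$$
By (3.6) and Hölder's inequality, the conditional $L^{3/2}$ norm of $\mathsf D_n-\zeta_n$ on this event is at most $C(s_n+|\delta|/s_n)\bar b$. By (4.7), the complement contributes $O(s_n\bar b)$. Also $|\mathfrak m_n|\le CN^{-1/2}\bar b$.

The increment of $\phi_\pi$ has conditional $L^{3/2}$ norm at most $C\varepsilon_\pi(|\mathcal X_{n-1}|+b_{\pi,n})b_{\pi,n}$. By (4.5) and (5.1), all these relative errors have $L^2$ norm $O(e_n)$.

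(ii) Insert (6.2) into (3.6). Formulas (3.3) and (4.2) give $|\mathbb E_nZXX'|\le C(N\tau\tau_n)^{-1}s_n^2$. Using (4.7) to remove the indicator, we get
$$
N^{-1/2}\,\mathbb E_n\mathsf D_{n,ij}=\frac{\mathbb E_nZ(\overline V_{ni}X'+XV_{nj})}{w^2}+O\Big(\Big(|\delta|+\frac1{N\tau\tau_n}\Big)(|V_n|+s_n)^2\Big).
$$
Here $\mathbb E_nZX=N^{-3/2}\sum_a\mu^{(3)}_{an}R_{aa}(\mathbf v_i^*R)_a$.

Replace $R_{aa}$ by $1/w$. By Cauchy–Schwarz and (4.5), this costs $O(N^{-1/2}s_n^2)$ in $L^1$. The remaining sum is $N^{-1}w^{-1}\mathbf v_i^*R\mathbf u$ for a deterministic vector $\mathbf u$ of bounded norm. Replacing $R$ there by $I_{n-1}/w$ costs $O(N^{-1}s_n)$. The term with $X'$ is treated in the same way, and the two main terms add up to $N^{-1/2}\mathfrak m_{n,ij}$.

The total error in $L^1$ is thus $O((N\tau\tau_n)^{-1}(|V_n|+s_n)^2)$. After multiplication by $(N\tau)^{1/2}$ it is $O(\varepsilon_\pi b_{\pi,n}^2)$.

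The conditional mean of the increment of $\phi_\pi$ is, by Taylor's formula and (4.9), at most
$$
C\varepsilon_\pi|\mathcal X_{n-1}|(\tau/\tau_n)^{1/2}(|V_n|+s_n)^2+C\varepsilon_\pi b_{\pi,n}^2.
$$
Now use (5.1).

(iii) By (i) and Hölder's inequality we may replace $\Delta_n$ by $\mathsf S\zeta_n$. It remains to compare the covariances of $\zeta_n$ and $\ell_n+g_n$, up to errors of $L^2$ norm $O(e_n\bar b\bar b')$. We first claim that, for deterministic unit vectors,
$$
\Big\|\mathbf u^*RR'\mathbf v-\frac{\mathbf u^*I_{n-1}\mathbf v}{ww'-t_n}\Big\|_2\le Ce_n(\tau_n\tau_n')^{-1/2}.\tag{6.3}
$$
To see this, write $RR'$ as a difference quotient of resolvents and use (3.4). Within one block, Cauchy's formula and (4.5) bound the error by $Cs_n/(\tau\tau_n)$. For different blocks with $\tau\le\tau'$ we have $|w-w'|\ge c\tau'$ and $|ww'-t_n|\ge c\tau_n'$, so the error is $O(s_n/(\tau'\tau_n'))$. Replacing $\tilde w,\tilde w',t_{n-1}$ by $w,w',t_n$ causes a relative error $O(e_n)$. This proves (6.3).

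Now apply (3.3), starting with the Gaussian term. The mixed products of the two summands of $A$ and $A'$ are $O(e_n\bar b\bar b')$, by (4.1) and (4.2). In the other products use (6.3), averaging over $\mathbf u=\mathbf v=\mathbf e_a$ to treat $N^{-1}\operatorname{Tr}RR'$. Up to admissible errors the result is
$$
\frac{\mathcal P_{ij,kl}(P_n)-\mathcal P_{ij,kl}(P_{n-1})}{ww'(ww'-t_n)}+\frac{\mathcal P_{ij,kl}(P_{n-1})}{Nww'(ww'-t_n)^2}.
$$
Up to the same error, this is the first sum in (6.1) extended to $m\ge1$. The additional term $m=1$ is the covariance of $\ell^0_n$.

For the cumulant terms, (4.5) and (4.6) give
$$
\big\||\operatorname{diag}A-A^0|\big\|_2\le CN^{-1/2}\big(s_n+N^{1/2}s_n^2+|V_n|^2n^{1/2}s_n\big)\le CN^{-1/2}\bar b .
$$
So Cauchy–Schwarz lets us replace $\operatorname{diag}A$ by $A^0$, and likewise for $A'$. In the third-moment terms we may then replace the linear part of $\zeta_n$ by $\ell_n^0$. Indeed, the difference consists of terms of modulus at most $C|V_n||\mathbf u^*\widehat R'\mathbf v_k|$, with deterministic $\mathbf u$ of norm $O(N^{-1/2})$, and (4.5) applies.

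The resulting third-moment terms are exactly the cross covariances of $\ell_n^0$ and $\ell_n-\ell_n^0$. The fourth-cumulant term is
$$
\sum_a\beta|\mu^{(3)}_{an}|^2A_a^0A_a^{0\prime}+\sum_a\nu_{an}A_a^0A_a^{0\prime}.
$$
The first sum is the covariance of $\ell_n-\ell_n^0$. The second is the last line of (6.1), up to $O(|V_n|^2/N)$. This proves (iii).

(iv) By (3.1),
$$
\|\zeta_n-\ell_n\|_{3,n}\le C|V_n|\max_i|\widehat R\mathbf v_i|+CN^{-1/2}\big(1+|V_n|^2\|R\|_{\rm HS}\big),
$$
with the maximum also taken over the finitely many values of $w$. For early $n$, applying (4.5) to $\mathbf e_1,\dots,\mathbf e_{n-1}$ gives $\mathbb E|\widehat R\mathbf v_i|^2\le Cn/N$ and $\mathbb E\|R\|_{\rm HS}^2\le Cn$. Now use $n|V_n|^2\le r$. ∎

The next lemma will remove the logarithm from the final bound. For $y\in\mathbb V$, let $y/b$ be obtained by dividing each block by $b_{\pi,n}$.

**Lemma 6.3.** *Let $n$ be late. There are an event $\Omega'_{n-1}\subset\Omega_{n-1}$, determined by $H_{n-1}$ and of probability at least $1-C\varepsilon_*$, and a random vector $\zeta_n^0\in\mathbb V$, independent of everything else and with $\|\zeta^0_n/b\|_3\le C$, such that on $\Omega'_{n-1}$*
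$$
\big|\mathbb E_nf(\mathsf S\zeta_n/b)-\mathbb Ef(\zeta_n^0/b)\big|\le C\varepsilon_*^{1/8}
$$
*for every $f\in C^3(\mathbb V)$ with $|\nabla^3f|\le1$ whose Taylor polynomial of degree two at $0$ vanishes.*

*Proof.* Since $|V_n|\le CN^{-1/2}$, dropping the terms containing $B^n$ from $\zeta_n$ costs $O(N^{-1/2})$. What remains of $\mathsf S\zeta_n/b$ is a centred quadratic polynomial in the finitely many linear forms $\tau_n^{1/2}x^*R(d_{ij})\mathbf v_l$. Its coefficients are bounded and, apart from the centring, deterministic.

Write the vector of these forms as $\mathsf y=\sum_a\bar x_a\alpha_a$. Decompose $\alpha_a=\alpha_a^0+\widehat\alpha_a$ according to $R=I_{n-1}/w+\widehat R$. Then $\alpha^0$ is deterministic, and $\alpha,\alpha^0$ have bounded $\ell^2$ norms. Our test function becomes a function $\tilde f(\mathsf y)$ with
$$
|\nabla^j\tilde f(\mathsf y)|\le C(1+|\mathsf y|)^{6-j},\qquad j\le3 .
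$$

Put $u=\varepsilon_*^{1/4}$. Let $\Omega'_{n-1}$ be the part of $\Omega_{n-1}$ on which $\max_a|\widehat\alpha_a|\le u$ and the Gram matrix $\sum_a\alpha_a\alpha_a^*$ is within $u$ of the deterministic matrix given by (6.3). By (4.6) and (6.3), we lose probability at most $C/(Nu^4)+Ce_n^2/u^2\le C\varepsilon_*$.

Let $\mathcal J=\{a:|\alpha_a^0|>u^{1/2}\}$, so that $|\mathcal J|\le C/u$. On $\Omega'_{n-1}$ we make two changes.

- For $a\in\mathcal J$, replace $\alpha_a$ by $\alpha_a^0$. This moves $\mathsf y$ by $O(u^{1/2})$ in $L^6$, so it changes $\mathbb E_n\tilde f$ by $O(u^{1/2})$.
- For $a\notin\mathcal J$, replace the $x_a$ one at a time by Gaussians. Taylor's formula and the sixth-moment bound give a total error $C\sum_{a\notin\mathcal J}|\alpha_a|^3\le Cu^{1/2}$.

We are left with $\sum_{a\in\mathcal J}\bar x_a\alpha^0_a$ plus an independent Gaussian vector. For any two realizations of $H_{n-1}$ in $\Omega'_{n-1}$, the covariances of these Gaussian vectors differ by $O(u^{1/2})$, and the centring constants differ by $O(u)$. Gaussian interpolation shows that the two expectations differ by $O(u^{1/2})$.

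It remains to fix one realization in $\Omega'_{n-1}$ and to give $\zeta_n^0$ the corresponding conditional law of $\mathsf S\zeta_n$. ∎

## 7. The replacement argument

In this section $\varepsilon=\varepsilon_*$ and $\tau=\tau_*$.

**Proposition 7.1.** *For every lower set $\mathcal A\subset\mathbb V$,*
$$
\Big|\mathbb P(W_N\in\mathcal A)-\mathbb P\Big(\sum_n\eta_n\in\mathcal A\Big)\Big|\le C\varepsilon .
$$

### 7.1. Smoothing

We may assume that $\mathcal A$ is neither empty nor all of $\mathbb V$. Define the signed distance
$$
\operatorname{dist}_{\mathcal A}(y)=\inf\{u\in\mathbb R:y-u1\in\mathcal A\}.
$$
It is 1-Lipschitz, and it increases by $u$ when $u1$ is added to $y$. The set $\mathcal A$ lies between $\{\operatorname{dist}_{\mathcal A}<0\}$ and $\{\operatorname{dist}_{\mathcal A}\le0\}$.

By Lemma 6.1, $\sum_n\eta_n$ contains an independent Gaussian summand with covariance at least $c$. Conditioning on everything except its component along the identity gives
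$$
\sup_y\mathbb P\Big(\Big|\operatorname{dist}_{\mathcal A}\Big(y+\sum_n\eta_n\Big)\Big|\le u\Big)\le Cu.\tag{7.1}
$$

Let $M\ge\Sigma^2$ be a large constant, chosen at the end, and assume $M\varepsilon^2\le1$. Until that choice, constants do not depend on $M$. Put
$$
k_n=N-n+M\tau^{-2},\qquad\sigma_{\pi,n}^2=\frac{k_n}{N\tau_{\pi,n}},\qquad\sigma_n=\max_\pi\sigma_{\pi,n}.
$$
Let $T_n$ multiply the block $\pi$ by $\sigma_{\pi,n}$. The following facts are immediate.

- The sequence $\sigma_n\le1$ decreases to $\sigma_N=\sqrt M\varepsilon$, and $\sigma_{n-1}\le C\sigma_n$.
- For $m\le n$ we have $\|T_m^{-1}T_n\|\le\sigma_n/\sigma_m$.
- For early $n$ we have $\sigma_{\pi,n}\asymp1$. For late $n$ we have $b_{\pi,n}\le Ck_n^{-1/2}\sigma_{\pi,n}$.

Splitting the sums at $N-n=N\tau$, or at $N\tau_\pi$ in the first one, we obtain
$$
\sum_n\frac{b_{\pi,n}^2}{\sigma_{\pi,n}}\le C,\qquad
\sum_n\frac{e_n\sigma_n^{1/4}}{k_n}\le C\varepsilon,\qquad
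\sum_n\frac{\sigma_n}{k_n^{3/2}}\le C\varepsilon\log\frac1\varepsilon,\tag{7.2}
$$
$$
\sum_n\frac{\sigma_n^3}{k_n^{3/2}}\le C\varepsilon,\qquad
\sum_{m<n}\Big(\frac{\sigma_n}{\sigma_m}\Big)^3\frac{\sigma_m}{k_m^{3/2}}\le C\varepsilon.\tag{7.3}
$$

Let $g_*$ be an independent standard Gaussian vector of $\mathbb V$ multiplied by $T_N$. Define
$$
\mathsf F_n=g_*+\sum_{m>n}\eta_m,\qquad U_n=W_n+\mathsf F_n,
$$
$$
\kappa=\max_n\sup_{\mathcal A}|\mathbb P(U_n\in\mathcal A)-\mathbb P(U_0\in\mathcal A)|,\qquad Q=1+\kappa/\sigma_N.
$$
By (3.2) and Lemma 6.1, $\|\mathsf F_n\|_3\le C\sigma_n$. Moreover, $\mathsf F_n$ has the law of $cT_nG$ plus an independent vector, with $G$ standard Gaussian. Both statements remain true if one summand $\eta_m$ is omitted.

By (7.1), $\mathbb P(|\operatorname{dist}_{\mathcal A}(U_n)|\le u)\le Cu+2\kappa$. Since $\mathsf F_n$ is independent of $W_n$ and is at most $C\sigma_n$ with probability at least $1/2$,
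$$
\mathbb P(|\operatorname{dist}_{\mathcal A}(W_n)|\le u)\le C(u+Q\sigma_n).\tag{7.4}
$$
Put $\psi_n(y)=(1+|\operatorname{dist}_{\mathcal A}(y)|/\sigma_n)^{-3}$. A dyadic decomposition then gives
$$
\mathbb E\,\psi_n(W_{n-1})^{1/2}\le CQ\sigma_n.\tag{7.5}
$$

Let $\varphi_n(y)=\mathbb P(y+\mathsf F_n\in\mathcal A)$. Differentiate the Gaussian density of $cT_nG$, and note that $\mathbf 1_{\mathcal A}(y+\mathsf F_n)=\mathbf 1_{\mathcal A}(y)$ when $|\mathsf F_n|<|\operatorname{dist}_{\mathcal A}(y)|$. Markov's inequality with third moments gives
$$
\big|\nabla^j\varphi_n(y)[T_n\cdot,\dots,T_n\cdot]\big|\le C\psi_n(y),\qquad1\le j\le6.\tag{7.6}
$$
Call a function *$n$-admissible* if it is bounded by $1$ and satisfies (7.6), with constant $1$ and for some lower set, for $j=1,2,3$.

### 7.2. One replacement

For a function $F$, let $\mathcal R(u)$ denote $F(W_{n-1}+u)$ minus its Taylor polynomial of degree two in $u$. Put $\mathcal E_n(F)=0$ for early $n$, and
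$$
\mathcal E_n(F)=\mathbb E\mathcal R(\zeta_n^0)-\mathbb E\mathcal R(\eta_n)
$$
for late $n$.

**Lemma 7.2.** *There are numbers $a_n$ with $\sum_na_n\le C\varepsilon$ such that every $n$-admissible $F$ satisfies*
$$
\big|\mathbb EF(W_{n-1}+\Delta_n)-\mathbb EF(W_{n-1}+\eta_n)-\mathcal E_n(F)\big|\le Qa_n,\qquad|\mathcal E_n(F)|\le CQk_n^{-3/2}\sigma_n .
$$

*Proof.* Off $\Omega_{n-1}$ the two arguments of $F$ coincide, so we work on $\Omega_{n-1}$. Write $\psi=\psi_n(W_{n-1})$ and $|u|_n=|T_n^{-1}u|$. We have
$$
|\mathcal R(u)|\le C\psi|u|_n^3,\qquad
|\mathcal R(u)-\mathcal R(u')|\le C|u-u'|_n(|u|_n+|u'|_n)^j\quad(j=1,2).\tag{7.7}
$$
The first bound is Taylor's formula if $|u|_n\le\psi^{-1/3}/2$, and otherwise follows from $|\mathcal R(u)|\le2+\psi|u|_n+\psi|u|_n^2$. The second uses the bounds on $\nabla^2F$ and $\nabla^3F$. The claimed bound on $\mathcal E_n$ follows from (7.5) and (7.7).

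By Lemma 6.2(ii), the first-order terms contribute at most $C\varepsilon\sum_\pi b_{\pi,n}^2/\sigma_{\pi,n}$.

Let $n$ be early. The second-order terms contribute $O(e_n\sum_\pi b_{\pi,n}^2)$, by Lemma 6.2(iii). In the remainder, replace $\Delta_n$ by $\mathsf S\zeta_n$, then by $\mathsf S\ell_n$, then by $\mathsf S(\ell_n+g_n)$. Use (7.7) with $j=1$ for the first replacement and with $j=2$ for the others. By Lemmas 6.1 and 6.2, the cost is $O(\varepsilon\sum_\pi b_{\pi,n}^2)$.

Let $n$ be late. The second-order terms contribute at most
$$
Ck_n^{-1}\,\mathbb E\psi\Lambda_n\le CQk_n^{-1}e_n\sigma_n^{1/2}.
$$
Replacing $\Delta_n$ by $\mathsf S\zeta_n$ in $\mathbb E_n\mathcal R$ costs at most $C\min(k_n^{-3/2}\psi,\,k_n^{-1}\Lambda_n)$. Bound the minimum by the geometric mean. Hölder's inequality and $k_n^{-1/2}\sigma_n\le Ce_n$ show that its expectation is at most
$$
Ck_n^{-5/4}(Q\sigma_n)^{3/4}e_n^{1/2}\le CQk_n^{-1}e_n\sigma_n^{1/4}.
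$$
On $\Omega'_{n-1}$, replacing $\mathsf S\zeta_n$ by $\zeta_n^0$ costs at most $Ck_n^{-3/2}\min(\psi,\varepsilon^{1/8})$, by Lemma 6.3. By (7.5), this has expectation $O(Qk_n^{-3/2}\sigma_n\varepsilon^{1/16})$.

Finally, the complements of $\Omega'_{n-1}$ and $\Omega_{n-1}$ contribute $O(\varepsilon k_n^{-3/2})$ to the remainder terms. By (7.2), all these errors sum to $O(Q\varepsilon)$. ∎

### 7.3. Proof of Proposition 7.1

The bound on $\mathcal E_n$ in Lemma 7.2 would lose a logarithm when summed. We improve it by applying that lemma to third derivatives.

Fix a late $n$ and $y,u\in\mathbb V$. For $0\le m<n$ put
$$
F_m(y')=\mathbb E\,\partial_u^3\varphi_n(y'+y+\eta_{m+1}+\dots+\eta_{n-1}).
$$
This is a third derivative of a translate of $\varphi_m$, with the summand $\eta_n$ omitted from $\mathsf F_m$. By (7.6), $F_m$ is $m$-admissible after division by $C|u|_n^3(\sigma_n/\sigma_m)^3$.

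Since $F_{m-1}(y')=\mathbb EF_m(y'+\eta_m)$, we may telescope from $F_0(0)$ to $\mathbb EF_{n-1}(W_{n-1})$. Lemma 7.2 and (7.3) yield
$$
\big|\mathbb E\,\partial_u^3\varphi_n(W_{n-1}+y)\big|\le C|u|_n^3\,(\sigma_n^3+Q\varepsilon).
$$
The vectors $\zeta_n^0$ and $\eta_n$ are independent of $W_{n-1}$. The integral form of Taylor's remainder therefore gives
$$
|\mathcal E_n(\varphi_n)|\le Ck_n^{-3/2}(\sigma_n^3+Q\varepsilon).
$$
By (7.3), the sum over $n$ is $O(Q\varepsilon)$.

Now
$$
\mathbb P(U_n\in\mathcal A)-\mathbb P(U_{n-1}\in\mathcal A)=\mathbb E\varphi_n(W_{n-1}+\Delta_n)-\mathbb E\varphi_n(W_{n-1}+\eta_n).
$$
Summing and using Lemma 7.2 once more, we obtain
$$
\kappa\le CQ\varepsilon=C\varepsilon+C\kappa/\sqrt M .
$$
Choosing $M$ large gives $\kappa\le C\varepsilon$. By (7.1) and (7.4), removing the independent summand $g_*$ from $U_0$ and from $U_N$ changes the probabilities by $O(\mathbb E|g_*|+\varepsilon)=O(\varepsilon)$. ∎

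## 8. Conclusion of the proof of Theorem 2.2

Let $\mathcal A\subset\mathbb R^{\mathcal I}$ be a lower set. Let $\widetilde{\mathcal A}$ consist of those $y\in\mathbb V$ for which the ordered eigenvalues of the blocks
$$
\theta(D_\pi)+(\tau_\pi/N)^{1/2}\Big(y+\mathsf S\sum_n\mathfrak m_n\Big)^\pi
$$
form a point of $\mathcal A$. By monotonicity of eigenvalues, $\widetilde{\mathcal A}$ is a lower set. By Lemma 6.1,
$$
\mathbb P\Big(\sum_n\eta_n\in\widetilde{\mathcal A}\Big)=\mathbb P\big((\xi_i)_{i\in\mathcal I}\in\mathcal A\big).
$$

By Proposition 4.2 and (5.1), with probability at least $1-C\varepsilon_*$ the event $\Omega_N$ holds and $\varepsilon_\pi|\mathcal X_N^\pi|\le c$ for all $\pi$. On this event the increments telescope:
$$
\Big(W_N+\mathsf S\sum_n\mathfrak m_n\Big)^\pi=(N/\tau_\pi)^{1/2}\mathcal M^\pi+\varkappa\,\phi_\pi(\mathcal X^\pi_N)1_\pi .
$$
In units of $(\tau_\pi/N)^{1/2}$, the error in Proposition 5.1 is at most
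$$
C\varepsilon_\pi(1+|\mathcal X_N^\pi|^2)\le C_2\varepsilon_*+C_2\phi_\pi(\mathcal X_N^\pi).
$$
Let $W_N^\pm$ correspond to $\varkappa=\pm C_2$. On the event above,
$$
W_N^++C_2\varepsilon_*1\in\widetilde{\mathcal A}\ \Longrightarrow\ (\mu_{\alpha(i)})_{i\in\mathcal I}\in\mathcal A\ \Longrightarrow\ W_N^--C_2\varepsilon_*1\in\widetilde{\mathcal A}.
$$
By Proposition 7.1 and (7.1), both outer events have probability $\mathbb P((\xi_i)_{i\in\mathcal I}\in\mathcal A)+O(\varepsilon_*)$. ∎

## 9. Optimality: proof of Theorem 2.3

We take $V=\mathbf e_N$, which is no restriction in part (i). Section 4 did not use the ordering of the rows of $V$, so it still applies. At step $N$ put $\tilde\delta=N^{-1}\operatorname{Tr}R-1/w$, so that $\tilde\delta=\delta_{N-1}+O(s_N^2)$. On $\Omega_{N-1}$, for real $w\in\mathcal W_1$, Schur's criterion gives
$$
\mu_N\le\theta(w)\iff p\ge d\iff Z\le w-d-\tilde\delta(w).\tag{9.1}
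$$

*Proof of (i).* Here $\mathbb P(\Omega_{N-1}^c)\le C\varepsilon^2$, and we work on $\Omega_{N-1}$. By (4.5) and Cauchy's formula, the supremum of $|\tilde\delta^{(j)}|$ on $\mathcal W_1$ has $L^2$ norm $O(\varepsilon^2\tau^{1-j})$.

Given $H_{N-1}$, the variable $Z$ is a Gaussian plus a centred weighted sum of independent chi-squared variables. Its variance and skewness are
$$
\varsigma^2=\frac2{\beta N}\Big(1+\frac{\operatorname{Tr}R^2}{N}\Big)=\frac{2(1-\tilde\delta')}{\beta N\theta'(w)}\asymp\frac1{N\tau},\qquad
\tilde\gamma=\frac{8\operatorname{Tr}R^3}{\beta^2N^3\varsigma^3}.
$$
By (4.2), the weights of $Z/\varsigma$ are $O(\varepsilon)$. Its characteristic function therefore equals
$$
\exp\big(-t^2/2+\tilde\gamma(\mathrm it)^3/6+O(\varepsilon^2t^4)\big)\qquad\text{for }|t|\le c/\varepsilon,
$$
and has modulus at most $(1+c\varepsilon^2t^2)^{-c/\varepsilon^2}$ for all $t$. With $\Phi$ the standard normal distribution function, Fourier inversion gives, uniformly in $x$,
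$$
\mathbb P_N(Z\le\varsigma x)=\Phi(x)-\tilde\gamma(x^2-1)\Phi'(x)/6+O(\varepsilon^2).
$$

For $|x|\le1$ define $w$ by $\theta(w)=\theta(d)+x(2\theta'(d)/(\beta N))^{1/2}$. Then $w-d=O(\varepsilon\tau)$. In the expansion of $(w-d)(\beta N\theta'(w)/2)^{1/2}$ the terms of order $\varepsilon$ cancel, so this quantity equals $x+O(\varepsilon^2)$.

Next, $N^{-1}\operatorname{Tr}R^3$ is half the second $z$-derivative of $1/w+\tilde\delta$, and the first summand contributes $w^3(w^2-1)^{-3}$. Hence, up to errors $O(\varepsilon^2)$ in $L^1$,
$$
\tilde\gamma=\gamma:=\sqrt{8/\beta}\;N^{-1/2}(d^2-1)^{-3/2},\qquad
\frac{\tilde\delta(w)}{\varsigma}=\tilde\delta(d)\Big(\frac{\beta N\theta'(d)}2\Big)^{1/2}.
$$
The last variable does not depend on $x$ and has $L^2$ norm $O(\varepsilon)$. Taking expectations in (9.1), we find a number $b=O(\varepsilon)$, independent of $x$, such that
$$
\Phi^{-1}\big(\mathbb P(\mu_N\le\theta(w))\big)=x-b-\gamma(x^2-1)/6+O(\varepsilon^2).
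$$
The second difference of this expression at $x=-1,0,1$ is $-\gamma/3+O(\varepsilon^2)$. For a Gaussian law the corresponding second difference vanishes. Since $\gamma\asymp\varepsilon$, the claim follows. ∎

*Proof of (ii).* We may assume $q>4$. Choose $a$ with $1/4<a<3/(2q)$. Let all entries be those of the GOE, except for $x_{bN}$, $b<N$. These are symmetric, have modulus $N^a$ with probability $N^{-aq}$, and otherwise have a constant modulus chosen to make the variance one. That modulus is $1+O(N^{-1/2})$. The $q$th moments are bounded, and $\xi_1$ is Gaussian with mean $\theta(2)$ and variance $O(1/N)$.

Since $aq>1$, exactly one of these entries is large with probability at least $cN^{1-aq}$. Condition on this event and on the position $b$ of that entry. Put $w=2+c_1N^{2a-1}$, with $c_1$ small. Proposition 4.2, applied to the Gaussian minor, shows that with probability tending to one,
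$$
\Omega_{N-1}\text{ holds},\qquad R_{bb}\ge1/4,\qquad\tilde\delta=O(N^{-1/2}),\qquad\|R\|\le C .
$$
Averaging over the signs and over $h_{NN}$, we then find that $Z$ has mean at least $N^{2a-1}/5$ and variance $O(1/N)$. Since $2a-1>-1/2$, (9.1) shows that $\mu_N>\theta(w)$ with conditional probability at least $1/2$. Thus
$$
\mathbb P(\mu_N>\theta(w))\ge cN^{1-aq},\qquad\mathbb P(\xi_1>\theta(w))\le\exp(-cN^{4a-1}).
$$
The claim follows because $aq<3/2$. ∎
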